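\documentclass{amsart}
\usepackage{amssymb, amsmath, mathrsfs, enumerate, a4wide, hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{clry}[thrm]{Corollary}
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{facts}[thrm]{Facts}
\theoremstyle{remark}
\newtheorem{rmrk}[thrm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\Omega}
\newcommand{\F}{\mathscr{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\umd}{\textsc{umd}}
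\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{The Skorohod integral beyond UMD Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $L^p$-theory of the Skorohod integral in a Banach space $E$ rests on the continuity of the divergence operator $\delta:\D^{1,p}(\g(H,E))\to L^p(\O;E)$, which so far has been available only for \umd\ spaces. We prove that the \umd\ property is not necessary. There is a superreflexive space of type $2$ which is not \umd\ and for which $\delta$ is continuous for every $p\in(1,\infty)$. In this space one of the two second order Meyer inequalities holds and the other fails. We also identify the role which \umd\ does play. Continuity of $\delta$ forces superreflexivity and a decoupling inequality, and $E$ is \umd\ if and only if $\delta$ is continuous for every quotient of $\ell^p(E)$.
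\end{abstract}

\maketitle

\section{Introduction}

Stochastic integrals with non-adapted integrands appear in evolution equations with random coefficients or anticipating data. They are usually understood in the sense of Skorohod, that is, through the adjoint $\delta$ of the Malliavin derivative $D$ (see the monograph \cite{Nu} and references therein). In applications to SPDEs the integrals take values in a Banach space $E$. Building on the It\^o integration theory of \cite{NVW}, a Malliavin calculus for this situation was developed in \cite{Maas,MvN,PV}. Its basic estimate is
\begin{equation}\label{eq:main}
\|\delta(u)\|_{L^p(\O;E)}\leq C\big(\|\E u\|_{\g(H,E)}+\|Du\|_{L^p(\O;\g^2(H,E))}\big).
\end{equation}
It shows that Malliavin differentiable processes are Skorohod integrable, and it underlies the results of Pronk and Veraar \cite{PV} on path continuity and It\^o's formula.

For \umd\ spaces, \eqref{eq:main} is deduced in \cite{Maas,PV} from Pisier's vector-valued form of Meyer's inequalities \cite{PiMeyer}. In \cite{PV} the \umd\ spaces are presented as the natural limit of the theory, and there is much evidence for this view. The property is necessary for two-sided estimates of the It\^o integral \cite{Ga1}. It is also necessary for the Hilbert transform \cite{Bo}, for second order Riesz transforms \cite{GMS}, for estimates of mixed derivatives \cite{CH} and for the $H^\infty$-calculus of the Ornstein--Uhlenbeck operator (see \cite{NeOU}). In these four cases the obstruction is visible in dimension one or two. In contrast, for a fixed number of Gaussian variables \eqref{eq:main} holds in every Banach space, and the issue is whether $C$ depends on this number. As far as we know, it has remained undecided whether \eqref{eq:main} implies \umd.

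In this paper we show that it does not. Our main result, Theorem \ref{thm:main}, gives a space of type $2$ which fails \umd\ and satisfies \eqref{eq:main} for all $p\in(1,\infty)$. Thus Skorohod integration is possible in spaces where the Hilbert transform is unbounded. Theorem \ref{thm:quot} explains why \umd\ nevertheless appears: a space $E$ is \umd\ if and only if \eqref{eq:main} holds in all quotients of $\ell^p(E)$.

The closest earlier work is the recent paper of van Neerven \cite{Ne}, which concerns Garling's one-sided properties \umd$^+$ and \umd$^-$ \cite{Ga2}. It constructs a non-\umd\ space whose dual is \umd$^+$. Our space follows the same design. As in \cite{Ne}, the total variation of a measure on a binary tree is combined with a norm of the masses of its nodes through a $K$-functional at many scales, so that a polynomial loss of scale is harmless. The \umd\ property fails on the same martingale. What is new is the estimate for $\delta$. The martingale inequalities in \cite{Ne} are bounds for linear operators on $L^p(\O;E)$, and such bounds pass to quotients of $\ell^p(E)$. By Theorem \ref{thm:quot}, no property of this kind can imply \eqref{eq:main} without implying \umd. Our proof therefore has to use, in a nonlinear way, that $Du$ is a gradient.

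The preliminaries are collected in Section \ref{sec:prel} and the space is constructed in Section \ref{sec:space}. In Section \ref{sec:div} we prove \eqref{eq:main} by a stopping time argument for heat martingales. Necessary conditions and the characterization of \umd\ are the subject of Section \ref{sec:nec}.

\section{Preliminaries}\label{sec:prel}

All spaces are real, $1<p<\infty$ and $p'=p/(p-1)$. Vectors, matrices and tensors carry the Euclidean norm $|\cdot|$ and inner product $\lb\cdot,\cdot\rb$. We write $(\g_a)$, $(\g_a')$ for independent standard Gaussian sequences and $(r_a)$ for a Rademacher sequence. Maximizers and minimizers in finite dimensional problems are always chosen to be Borel functions of the data.

\subsection{The divergence operator}
Let $W$ be an isonormal process on a separable infinite dimensional Hilbert space $H$. The spaces $\g(H,E)$, $\g^2(H,E)=\g(H,\g(H,E))$, $\D^{k,p}(E)$ and the closed operators $D$ and $\delta$ are as in \cite{PV}. The integrands
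\[u=\sum_{a=1}^n h_a\otimes u_a(W(h_1),\dots,W(h_n)),\qquad u_a\in C_b^\infty(\R^n)\otimes E,\]
with orthonormal $h_a$, are dense in $\D^{1,p}(\g(H,E))$. We call them {\em cylindrical} and identify them with vector fields on $\R^n$, equipped with the standard Gaussian measure. Then
\[\delta(u)=\sum_a (x_au_a-\partial_au_a),\qquad \|Du\|_{\g^2(H,E)}^2=\E_{\g,\g'}\Big\|\sum_{a,b}\g_a\g_b'\,\partial_bu_a\Big\|^2.\]

\begin{defn}
A Banach space $E$ is a {\em $p$-Skorohod space} if there is a constant $C$ such that $\|\delta(u)\|_{L^p(\O;E)}\leq C\|u\|_{\D^{1,p}(\g(H,E))}$ for all cylindrical $u$.
\end{defn}

Since $\delta$ is closed, it is then continuous on all of $\D^{1,p}(\g(H,E))$. Every \umd\ space is $p$-Skorohod (see \cite[Section 6]{Maas} and \cite[Proposition 4.3]{PV}). The property passes to subspaces. By Fubini's theorem and the Kahane--Khintchine inequalities it also passes to $L^p(S;E)$, and hence to $\g(H,E)$.

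\subsection{Geometric properties}
A {\em Paley--Walsh sequence} is a finite sequence of functions $d_k(\e)=\e_kv_k(\e_1,\dots,\e_{k-1})$ on the uniform cube $\{-1,1\}^N$. The following results can be found in \cite{HNVW1,HNVW2,PiBook}.

\begin{facts}\label{facts}\
\begin{enumerate}
\item $E$ is \umd\ if and only if its Paley--Walsh sequences are uniformly unconditional in $L^p$. The \umd\ property passes to $E^*$, to $\ell^p(E)$ and to quotients.
\item $E$ is $K$-convex if and only if it has type $>1$, if and only if it does not contain the spaces $\ell^1_n$ uniformly. In this case Gaussian and Rademacher sums in $E$ have comparable norms.
\item If there is a $\theta<1$ such that $\E\|\sum_{k\leq N}d_k\|\leq CN^\theta\max_k\|d_k\|_\infty$ for all Paley--Walsh sequences, then $E$ is superreflexive.
\end{enumerate}
\end{facts}

\section{Construction of the space}\label{sec:space}

\subsection{A $K$-functional on the binary tree}
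Fix $L\geq1$ and let $\T$ be the set of sequences of signs of length $1,\dots,L$. Its elements are called {\em nodes}, and the length of a node is its {\em level}. For a node $J$, let $\widehat J$ be the set of nodes which begin with $J$, and let $b_J\in\R^\T$ be the indicator of the set of initial parts of $J$. Both sets include $J$.

Let $V$ be a Euclidean space. Every $x\in V^\T$ has a unique expansion $x=\sum_J a_Jb_J$ with $a_J\in V$. We regard $x$ as a measure on $\T$ by putting
\[x_R=\sum_{J\in R}a_J,\qquad \var_R(x)=\sum_{J\in R}|a_J|,\qquad R\subseteq\T,\]
and we write $\var=\var_\T$. The coordinates of $x$ are $x_J=x_{\widehat J}$. Further, let
\[|x|_r=\Big(\frac1L\sum_J|x_J|^r\Big)^{1/r},\qquad [x,g]=\frac1L\sum_J\lb x_J,g_J\rb,\]
\[K(t,x)=\min\{|z|_4+t\var(y):\ x=y+z\},\qquad t>0.\]
For $V=\R$ the Hahn--Banach theorem gives
\begin{equation}\label{eq:Kdual}
K(t,x)=\max\big\{[x,g]:\ |g|_{4/3}\leq1,\ \max_J|[b_J,g]|\leq t\big\}.
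\end{equation}
In this section all constants are absolute.

\begin{lemma}\label{lem:chunk}
Let $y$ be a random element of $V^\T$ and let $v$ be a positive measure on $\T$ with $v(\T)\leq1$. If $\E|y_R|^4\leq v(R)^2$ for all $R\subseteq\T$, then $\|K(t^3,y)\|_{L^4}\leq 6t$ for all $t\in(0,1]$.
\end{lemma}
\begin{proof}
Let $m=\lceil t^{-4}\rceil$. Order $\T$ lexicographically, so that each $\widehat J$ is an interval. Going from left to right, cut $\T$ into maximal intervals $R_i$ which either are singletons or satisfy $v(R_i)\leq1/m$. Two consecutive intervals have total mass $>1/m$, so there are at most $2m$ intervals. Pick $J_i\in R_i$ and put $y'=\sum_i y_{R_i}b_{J_i}$. Then
\[\|\var(y')\|_{L^4}\leq\sum_iv(R_i)^{1/2}\leq(2m)^{1/2}\leq2t^{-2}.\]
Moreover,
\[(y-y')_J=\sum_i\big(y_{R_i\cap\widehat J}-\one_{\{J_i\in\widehat J\}}\,y_{R_i}\big).\]
Only intervals $R_i$ which meet both $\widehat J$ and its complement contribute. There are at most two of these, and they are not singletons. On a fixed level the sets $\widehat J$ are disjoint, so the sum of $\E|(y-y')_J|^4$ over this level is at most
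\[128\sum_{i:\,v(R_i)\leq1/m}v(R_i)^2\leq\frac{128}m.\]
Hence $\||y-y'|_4\|_{L^4}\leq4t$, and the result follows.
\end{proof}

\begin{lemma}\label{lem:gauss}
Let $t\in(0,1]$.
\begin{enumerate}
\item For $x_1,\dots,x_n\in\R^\T$ one has $\E K(t^3,\sum_i\g_ix_i)^2\leq C\sum_iK(t,x_i)^2$.
\item For $A\in(\R^{n\times n})^\T$ one has $K(t^3,A)^2\leq C\,\E K(t,\sum_{a,b}\g_a\g_b'A_{ab})^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1): Assume $\sum_iK(t,x_i)^2=1$ and let $x_i=y_i+z_i$ be optimal decompositions. Then $\E|\sum_i\g_iz_i|_4^4\leq3$ by Minkowski's inequality. Put $y=t\sum_i\g_iy_i$ and $v(R)=t^2\sum_i\var(y_i)\var_R(y_i)$. Then $v(\T)\leq1$, and $y_R$ is a centered Gaussian variable of variance at most $v(R)$. Lemma \ref{lem:chunk} gives $\|K(t^3,y/t)\|_{L^4}\leq C$.

(2): Assume that the expectation equals $1$ and let $\sum\g_a\g_b'A_{ab}=y+z$ be an optimal decomposition. Then $A=\bar y+\bar z$, where $\bar y=\E(y\,\g\otimes\g')$ and $\bar z=\E(z\,\g\otimes\g')$. Bessel's inequality gives $|\bar z_J|\leq\|z_J\|_{L^2}$, so $|\bar z|_4\leq1$ by Minkowski's inequality. Since $\|\lb Z,\g\otimes\g'\rb\|_{L^4}\leq\sqrt3|Z|$ for all matrices $Z$, duality and H\"older's inequality yield
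\[|t\bar y_R|\leq\sqrt3\,\|ty_R\|_{L^{4/3}}\leq\sqrt3\,\|ty_R\|_{L^1}^{1/2}\|ty_R\|_{L^2}^{1/2}\leq\sqrt3\,v(R)^{1/2},\]
where $v(R)=t\,\E\var_R(y)$ has total mass at most $1$. By Lemma \ref{lem:chunk}, $K(t^3,\bar y)\leq C$.
\end{proof}

\subsection{The space and its geometry}
Let $t_0=1/2$ and $t_{j+1}=t_j^{27}$. Let $E_L$ be the space $\R^\T$ with the norm below, and let $E$ be the $\ell^2$-sum of these spaces:
\begin{equation}\label{eq:defE}
\|x\|_{E_L}^2=\sum_{j\geq0}K(t_j,x)^2,\qquad E=\Big(\bigoplus_{L\geq1}E_L\Big)_{\ell^2}.
\end{equation}
The series converges because $K(t,x)\leq t\var(x)$. Since $K(t_0,x)\leq(t_0/t_1)K(t_1,x)$, we have
\begin{equation}\label{eq:shift}
\|x\|_{E_L}^2\leq C\sum_{j\geq0}K(t_{j+1},x)^2.
\end{equation}

\begin{prop}\label{prop:geom}
The space $E$ is separable and has type $2$. It is not a \umd\ space.
\end{prop}
\begin{proof}
Separability is clear. Type $2$ follows from \eqref{eq:shift} and Lemma \ref{lem:gauss}(1), since $t_{j+1}\leq t_j^3$.

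For $\e\in\{-1,1\}^L$ let $f(\e)=b_\e$, and let $d_1,\dots,d_L$ be the martingale differences of $f$. As $\|b_\e\|_{E_L}^2\leq\sum_jt_j^2\leq1$, we have $\|\sum_kd_k\|_{E_L}\leq2$ pointwise. Let $\e|i$ be the initial part of $\e$ of length $i$. The coordinate of $d_k(\e)$ at $\e|i$ is $0$ for $i<k$ and $2^{k-i-1}$ for $i\geq k$. Hence $x=\sum_k(-1)^kd_k(\e)$ satisfies
\[(-1)^ix_{\e|i}=\sum_{l=0}^{i-1}(-1)^l2^{-l-1}\geq\frac14.\]
Let $g_{\e|i}=(-1)^i$ and let $g$ vanish at the other nodes. Then $|g|_{4/3}=1$, $|[b_J,g]|\leq1/L$ for all $J$, and $[x,g]\geq1/4$. By \eqref{eq:Kdual},
\[\|x\|_{E_L}^2\geq\tfrac1{16}\#\{j:\ t_j\geq1/L\}\]
for every $\e$. The right-hand side tends to infinity with $L$.
\end{proof}

\section{Continuity of the divergence operator}\label{sec:div}

Fix $q\in(1,4/3)$ and $T\in(0,1)$. In this section the constants $C$ depend only on $q$. In particular, they do not depend on $n$, $L$ or $T$.

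\subsection{Preliminary results on heat martingales}\label{subsec:heat}
Let $B$ be a Brownian motion in $\R^n$ which starts at time $s_0\in[0,T)$ from a fixed point. We write $\E_s$ for the conditional expectations with respect to its filtration $(\F_s)$. For a bounded Borel function $f$ on $\R^n$ let $f(s,x)=\E f(x+\sqrt{1-s}\,\g)$. This function is smooth with bounded derivatives on $[0,T]\times\R^n$. We abbreviate
\[f(s)=f(s,B_s)=\E_sf(B_1),\qquad\nabla^jf(s)=(\nabla^jf)(s,B_s),\qquad f^\sharp(s)=(\E_s|f(B_1)|^q)^{1/q}.\]
Each $\nabla^jf(s)$ is a martingale with It\^o integrand $\nabla^{j+1}f(s)$. For scalar $f$ one has
\begin{equation}\label{eq:pointwise}
\sqrt{1-s}\,|\nabla f(s)|+(1-s)|\nabla^2f(s)|\leq Cf^\sharp(s).
\end{equation}
Indeed, $\sqrt{1-s}\,\nabla f(s,x)$ and $(1-s)\nabla^2f(s,x)$ are the expectations of $f(x+\sqrt{1-s}\,\g)$ against $\g$ and $\g\otimes\g-I$. Pairing with a unit vector or matrix, we obtain \eqref{eq:pointwise} from H\"older's inequality and the equivalence of moments on the first two Wiener chaoses.

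Let $\tau\leq\sigma$ be stopping times with values in $[s_0,T]$, and put
\[S_\tau f=\Big(\int_\tau^\sigma|\nabla f(s)|^2\,ds\Big)^{1/2}+\sup_{\tau\leq s\leq\sigma}\Big|\int_\tau^s\nabla^2f(r)\,dr\Big|.\]

\begin{lemma}\label{lem:LP}
For scalar $f$ one has $\E(S_\tau f)^{4/3}\leq C\,\E\big(\one_{\{\tau<\sigma\}}f^\sharp(\sigma)^{4/3}\big)$.
\end{lemma}
\begin{proof}
Let $\rho$ be a stopping time with $\tau\leq\rho\leq\sigma$ and put $M_\rho=\sup_{[\tau,\rho]}f^\sharp$. Apply It\^o's formula to $f^2$, $(1-s)|\nabla f|^2$ and $(1-s)^2|\nabla^2f|^2$, and use \eqref{eq:pointwise} for the boundary terms. This gives successively, for $j=1,2,3$,
\[\E_\tau\int_\tau^\rho(1-s)^{j-1}|\nabla^jf|^2\,ds\leq C\,\E_\tau M_\rho^2.\]
Moreover,
\[\int_\tau^\rho\nabla^2f\,ds=(1-\tau)\nabla^2f(\tau)-(1-\rho)\nabla^2f(\rho)+\int_\tau^\rho(1-s)\nabla^3f\,dB.\]
Therefore $X_\rho=\int_\tau^\rho|\nabla f|^2\,ds+|\int_\tau^\rho\nabla^2f\,ds|^2$ satisfies $\E_\tau X_\rho\leq C\,\E_\tau M_\rho^2$ for all such $\rho$. Lenglart's domination inequality \cite[Proposition IV.4.7]{RY} with exponent $2/3$ yields $\E_\tau(S_\tau f)^{4/3}\leq C\,\E_\tau M_\sigma^{4/3}$. Since $(f^\sharp)^q$ is a martingale and $q<4/3$, Doob's inequality bounds this by $C\,\E_\tau f^\sharp(\sigma)^{4/3}$. Finally, $S_\tau f$ vanishes on $\{\tau=\sigma\}\in\F_\tau$.
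\end{proof}

The next lemma is a stopped version of the Gaussian integration by parts used in the commutator estimate of Ambrosio and Figalli \cite{AF}.

\begin{lemma}\label{lem:div}
Let $V:[s_0,T]\times\R^n\to\R^n$ be smooth with bounded derivatives, and assume that $\sqrt{1-s}\,|V(s,B_s)|\leq\kappa$ for $s\leq\sigma$, where $\kappa>0$. If $N$ is an $\F_\tau$-measurable matrix with $|N|\leq1$, then
\[\Big|\E\int_\tau^\sigma\dv(NV)(s,B_s)\,ds\Big|\leq6\pi\kappa\,\P(\tau<\sigma).\]
\end{lemma}
\begin{proof}
We may assume that $N=0$ on $\{\tau=\sigma\}$. Let $\Theta\in C_c^\infty(\R^n;\R^n)$ be the identity on the ball of radius $2\kappa$, with $|\Theta|\leq3\kappa$. Replacing $V$ by $\Theta(\sqrt{1-s}\,V)/\sqrt{1-s}$ does not change the integral, so we may assume $\sqrt{1-s}\,|V|\leq3\kappa$ everywhere. For $\rho\in\{\tau,\sigma\}$ and $s>\rho$, Gaussian integration by parts gives
\[\big|\E_\rho\dv(NV)(s,B_s)\big|=\frac{|\E_\rho\lb V(s,B_s),N^{\top}(B_s-B_\rho)\rb|}{s-\rho}\leq\frac{3\kappa|N|}{\sqrt{(1-s)(s-\rho)}}.\]
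The integral of the right-hand side over $(\rho,T)$ is at most $3\pi\kappa|N|$. Now write $\int_\tau^\sigma=\int_\tau^T-\int_\sigma^T$.
\end{proof}

The trace has norm $\sqrt n$ on $\R^{n\times n}$, but on matrices of rank one it is Lipschitz with an absolute constant. We need a linear form of this fact.

\begin{lemma}\label{lem:alg}
For $N\in\R^{n\times n}$ there are a number $\lambda_N$ and a linear map $\Lambda_N:\R^{n\times n\times n}\to\R^n$, both Borel in $N$, with the following properties:
\begin{enumerate}[(i)]
\item $|\lambda_N|\leq|N|$ and $\|\Lambda_N\|\leq5$;
\item $\Lambda_N$ vanishes on tensors which are symmetric in their last two indices;
\item $\Lambda_N(N\otimes v)=N^\top v-\lambda_Nv$ for all $v\in\R^n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\zeta$ be a unit vector which maximizes $|N\zeta|$. Put $a=N\zeta$, $N'=N-a\zeta^\top$ and $\lambda_N=\lb a,\zeta\rb$. Let $v$ be a unit vector at angle $\vartheta$ to $\zeta$, and let $d^2=|N|^2-|Nv|^2=|N(I-vv^\top)|^2$. Then $|N'|\leq d$ by the choice of $\zeta$, and
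\[|a|\sin\vartheta=|(N-N')(I-vv^\top)|\leq2d.\]
Since $\zeta v^\top-v\zeta^\top$ has operator norm $\sin\vartheta$, it follows that
\[|N^\top v-\lambda_Nv|=|(\zeta v^\top-v\zeta^\top)a+N'^\top v|\leq3d.\]
For a tensor $Z$ put $Z^\circ_{abc}=Z_{abc}-Z_{acb}$. Then $|(N\otimes v)^\circ|^2=2d^2$. Hence $(N\otimes v)^\circ\mapsto N^\top v-\lambda_Nv$ is a well-defined linear map of norm at most $3/\sqrt2$. Extend it by zero on the orthogonal complement of its domain, and compose it with $Z\mapsto Z^\circ$.
\end{proof}

\subsection{The main estimate}
Let $\eta\in(0,1]$ and $u\in C_b^\infty(\R^n;(\R^n)^\T)$. Let $A=\nabla u$, that is, $A_J=(\partial_bu_{J,a})_{a,b}$. Let $y,z$ be $(\R^{n\times n})^\T$-valued, let $g$ be $\R^\T$-valued and let $\psi,\phi$ be scalar. We assume that these are bounded Borel functions on $\R^n$ such that, pointwise,
\begin{equation}\label{eq:data}
A=y+z,\qquad|z|_4+\eta\var(y)\leq\psi,\qquad|g|_{4/3}\leq\phi,\qquad\max_J|[b_J,g]|\leq\eta^9\phi.
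\end{equation}

The following local estimate is the core of the paper. Its proof freezes the matrix direction of $y$ on a subtree when that subtree first acquires substantial mass. These directions form a bounded martingale with respect to the level, so they hardly change within a typical block of levels. Once the direction is frozen, the symmetry of $\nabla^2u$ can be exploited through Lemma \ref{lem:alg}.

\begin{prop}\label{prop:local}
Assume \eqref{eq:data}, and let $B$ and $\sigma$ be as in Subsection \ref{subsec:heat}. Let $\alpha,\beta>0$. If $\psi(s)\leq\alpha$ and $\phi^\sharp(s)\leq\beta$ for $s_0\leq s\leq\sigma$, then
\[\Big|\E\int_{s_0}^\sigma[A(s),\nabla^2g(s)]\,ds\Big|\leq C\alpha\beta.\]
\end{prop}
\begin{proof}
By homogeneity we can assume $\alpha=\eta$ and $\beta=1$. All processes are considered on $[s_0,\sigma]$. For $R\subseteq\T$ let $w_R$ be the function $\var_R(y)$. The corresponding martingales are additive in $R$ and satisfy
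\[|y_R(s)|\leq w_R(s),\qquad w_\T(s)\leq1,\qquad|z(s)|_4\leq\eta.\]
Minkowski's inequality gives $\frac1L\sum_Jg_J^\sharp(\sigma)^{4/3}\leq\phi^\sharp(\sigma)^{4/3}\leq1$. Hence, by Lemma \ref{lem:LP},
\begin{equation}\label{eq:Sg}
\frac1L\sum_J\E(S_{s_0}g_J)^{4/3}\leq C.
\end{equation}
Note also that $S_\tau f\leq2S_{s_0}f$ for every $\tau$.

\smallskip
{\em Step 1: Freezing the directions.} Let $m=\lceil\eta^{-4}\rceil$ and define, with $0/0=0$,
\[\tau_R=\sigma\wedge\inf\{s\geq s_0:\ w_R(s)\geq1/m\},\qquad N_R=\frac{y_R(\tau_R)}{w_R(\tau_R)}.\]
Then $|N_R|\leq1$, and $\tau_Q\leq\tau_R$ if $R\subseteq Q$. For a node $J$ we write $w_J,\tau_J,N_J$ instead of $w_{\widehat J},\tau_{\widehat J},N_{\widehat J}$. By optional stopping, every family of disjoint sets $R$ satisfies
\begin{equation}\label{eq:count}
\sum_R\P(\tau_R<\sigma)\leq m\sum_R\E w_R(\tau_R)\leq m.
\end{equation}
For the same reason, the martingale
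\[Y_R(s)=\E_s\big(y_R(\sigma)-N_Rw_R(\sigma)\big)\]
vanishes on $[s_0,\tau_R]$. Clearly $|Y_R(\sigma)|\leq2w_R(\sigma)$.

Let $\cP_k$ be the partition of $\T$ into the sets $\widehat J$ with $J$ of level $k$ and the singletons of level $<k$. Put
\[e_k=\E\sum_{R\in\cP_k}w_R(\sigma)|N_R|^2\in[0,1].\]
Let $k\leq l$ and $Q\in\cP_k$. If $R\subseteq Q$, then $N_Q$ is $\F_{\tau_R}$-measurable. Summing over the sets $R\in\cP_l$ contained in $Q$, we therefore find
\[\E\sum_Rw_R(\sigma)\lb N_R,N_Q\rb=\E\lb y_Q(\sigma),N_Q\rb=\E w_Q(\sigma)|N_Q|^2.\]
It follows that
\begin{equation}\label{eq:energy}
\E\sum_{Q\in\cP_k}\ \sum_{R\in\cP_l,\,R\subseteq Q}w_R(\sigma)|N_R-N_Q|^2=e_l-e_k.
\end{equation}

\smallskip
{\em Step 2: Decomposition of $A$.} Split $\{1,\dots,L\}$ into at most $m$ {\em blocks} $\{k,\dots,l\}$ with $l-k\leq L/m$. Suppose that the level of $J$ lies in the block $\{k,\dots,l\}$. Let $I=I(J)$ be the initial part of $J$ of level $k$, and let $\cP(J)=\{R\in\cP_l:R\subseteq\widehat J\}$. This is a partition of $\widehat J$. Put
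\[U_J(s)=\E_s\sum_{R\in\cP(J)}(N_R-N_I)w_R(\sigma).\]
Then
\begin{equation}\label{eq:dec}
A_J(s)=z_J(s)+U_J(s)+\sum_{R\in\cP(J)}Y_R(s)+N_Iw_J(s),\qquad\tau_I\leq s\leq\sigma.
\end{equation}
Indeed, this is clear for $s=\sigma$, and all terms are martingales from time $\tau_I$ on.

We have $|U_J(\sigma)|\leq2$ and, by the Cauchy--Schwarz inequality,
\[|U_J(\sigma)|^2\leq\sum_{R\in\cP(J)}w_R(\sigma)|N_R-N_I|^2.\]
By \eqref{eq:energy}, the sum of $\E|U_J(\sigma)|^4$ over one level of the block is at most $4(e_l-e_k)$. This is zero if $k=l$. Otherwise the block has at most $2L/m$ levels. As $(e_k)$ is increasing and lies in $[0,1]$, we obtain
\begin{equation}\label{eq:U}
\frac1L\sum_J\E|U_J(\sigma)|^4\leq\frac8m\leq8\eta^4.
\end{equation}

For a bounded matrix-valued martingale $Z$ on $[\tau_I,\sigma]$ with $dZ=Z'\,dB$ and a scalar function $f$, define
\[\cB_I(Z,f)=\E\int_{\tau_I}^\sigma\big(\lb Z,\nabla^2f\rb+\lb\Lambda_{N_I}Z',\nabla f\rb\big)\,ds.\]
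Suppose that $\tau=\tau_I$, or that $\tau\geq\tau_I$ and $Z$ vanishes on $[\tau_I,\tau]$. Then the first term equals $\E\lb Z(\sigma),\int_\tau^\sigma\nabla^2f\,ds\rb$. The Burkholder--Davis--Gundy inequality for Hilbert space-valued martingales controls the second term, and we get
\begin{equation}\label{eq:B}
|\cB_I(Z,f)|\leq C\|Z(\sigma)\|_{L^4}\|S_\tau f\|_{L^{4/3}}.
\end{equation}
The tensor $A_J'=\nabla^2u_J$ is symmetric in its last two indices, so $\Lambda_{N_I}A_J'=0$. Thus the quantity to be estimated equals
\begin{equation}\label{eq:split}
\frac1L\sum_J\E\int_{s_0}^{\tau_I}\lb A_J,\nabla^2g_J\rb\,ds+\frac1L\sum_J\cB_I(A_J,g_J).
\end{equation}
In the second sum we insert \eqref{eq:dec}.

\smallskip
{\em Step 3: The small terms.} The terms of the first sum in \eqref{eq:split} equal
\[\E\Big\lb\one_{\{\tau_I>s_0\}}A_J(\tau_I),\int_{s_0}^{\tau_I}\nabla^2g_J\,ds\Big\rb.\]
On $\{\tau_I>s_0\}$ we have $w_J(\tau_I)\leq w_I(\tau_I)\leq1/m$. Hence
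\[\frac1L\sum_J\E\big(\one_{\{\tau_I>s_0\}}|y_J(\tau_I)|^4\big)\leq\frac{1}{m^3L}\sum_Jw_J(s_0)\leq\eta^4.\]
Also $\frac1L\sum_J\E|z_J(\tau_I)|^4\leq\E|z(\sigma)|_4^4\leq\eta^4$. By H\"older's inequality and \eqref{eq:Sg}, the first sum in \eqref{eq:split} is at most $C\eta$ in modulus. By \eqref{eq:B}, \eqref{eq:U} and \eqref{eq:Sg}, the same bound holds for $\frac1L\sum_J\cB_I(z_J+U_J,g_J)$.

\smallskip
{\em Step 4: The remaining terms.} Fix a block $\{k,\dots,l\}$. Let $R$ range over those sets in $\cP_l$ which lie in $\widehat I$ for some node $I=I(R)$ of level $k$. Put
\[G_R=\frac1L\sum\{g_J:\ J\text{ has its level in the block and }R\subseteq\widehat J\}.\]
The nodes in this sum form a segment of a branch. So $G_R$ is either one of the functions $[b_J,g]$ or a difference of two of them, and $G_R^\sharp\leq2\eta^9$ on $[s_0,\sigma]$. Since $w_J=\sum_{R\in\cP(J)}w_R$, the last two terms of \eqref{eq:dec} contribute
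\[\sum_R\cB_I(Y_R,G_R)+\sum_R\cB_I(N_Iw_R,G_R)\]
for this block. By \eqref{eq:B} with $\tau=\tau_R$, Lemma \ref{lem:LP} and \eqref{eq:count},
\[\sum_R|\cB_I(Y_R,G_R)|\leq C\Big(\sum_R\E w_R(\sigma)^4\Big)^{1/4}\Big(\eta^{12}\sum_R\P(\tau_R<\sigma)\Big)^{3/4}\leq C\eta^9m.\]

By Lemma \ref{lem:alg}(iii), the integrand of $\cB_I(N_Iw_R,G_R)$ is
\[w_R\lb N_I,\nabla^2G_R\rb+\lb N_I^\top\nabla w_R-\lambda_{N_I}\nabla w_R,\nabla G_R\rb=\dv(N_Iw_R\nabla G_R)-\lambda_{N_I}\lb\nabla w_R,\nabla G_R\rb.\]
By \eqref{eq:pointwise}, the field $V_I=\sum_{R\subseteq\widehat I}w_R\nabla G_R$ satisfies the assumption of Lemma \ref{lem:div} with $\kappa=C\eta^9$. Hence the divergence terms contribute at most
\[C\eta^9\sum_I\P(\tau_I<\sigma)\leq C\eta^9m.\]
For the other terms the It\^o isometry gives
\[\Big|\sum_R\E\int_{\tau_I}^\sigma\lambda_{N_I}\lb\nabla w_R,\nabla G_R\rb\,ds\Big|=\Big|\E\sum_R\lambda_{N_I}w_R(\sigma)\big(G_R(\sigma)-G_R(\tau_I)\big)\Big|\leq4\eta^9.\]
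There are at most $m\leq2\eta^{-4}$ blocks. The total contribution of this step is therefore at most $C\eta^9m^2\leq C\eta$, which completes the proof.
\end{proof}

To remove the bounds on $\psi$ and $\phi^\sharp$ we use the stopping scheme of sparse domination (see \cite{DP} for its continuous time form). From now on $s_0=0$ and $B_0=0$. We regard functions on $\R^n$ as random variables by evaluating them at $B_1$.

\begin{prop}\label{prop:global}
Assume \eqref{eq:data} and $\E u=0$. Then
\[|\E[\delta(u),g]|\leq C\,\E\Big(\sup_{s<1}\psi(s)\,\sup_{s<1}\phi^\sharp(s)\Big).\]
\end{prop}
\begin{proof}
The martingale $u(s)$ starts at zero. The It\^o isometry and Gaussian integration by parts give
\[\E\int_0^T[A(s),\nabla^2g(s)]\,ds=\E[u(T),\nabla g(T)]=\E\big[T^{-1}\lb B_T,u(T)\rb-\dv u(T),\,g(T)\big].\]
By dominated convergence this tends to $\E[\delta(u),g]$ as $T\uparrow1$. It suffices to estimate the left-hand side uniformly in $T$.

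Adding a small constant, we can assume that $\psi$ and $\phi$ are bounded away from zero. Put $\sigma_0=0$ and
\[\sigma_{i+1}=T\wedge\inf\{s\geq\sigma_i:\ \psi(s)\geq4\psi(\sigma_i)\ \text{ or }\ \phi^\sharp(s)\geq4\phi^\sharp(\sigma_i)\}.\]
The maximal inequality for the martingales $\psi$ and $(\phi^\sharp)^q$ gives $\P(\sigma_{i+1}<T\,|\,\F_{\sigma_i})\leq1/2$. In particular, almost surely $\sigma_i=T$ for large $i$. By the strong Markov property, Proposition \ref{prop:local} applies to $[\sigma_i,\sigma_{i+1}]$ conditionally on $\F_{\sigma_i}$. Thus
\begin{align*}
\Big|\E\int_0^T[A(s),\nabla^2g(s)]\,ds\Big|&\leq C\sum_i\E\big(\one_{\{\sigma_i<T\}}\psi(\sigma_i)\phi^\sharp(\sigma_i)\big)\\
&\leq2C\sum_i\E\big(\one_{\{\sigma_i<T=\sigma_{i+1}\}}\psi(\sigma_i)\phi^\sharp(\sigma_i)\big).
\end{align*}
The events in the last sum are disjoint, and the result follows.
\end{proof}

\subsection{Formulation and proof of the main result}

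\begin{thrm}\label{thm:main}
The space $E$ defined by \eqref{eq:defE} is separable, superreflexive and of type $2$, and it is not a \umd\ space. For every $p\in(1,\infty)$, each $u\in\D^{1,p}(\g(H,E))$ is Skorohod integrable, and
\[\|\delta(u)\|_{L^p(\O;E)}\leq C_p\big(\|\E u\|_{\g(H,E)}+\|Du\|_{L^p(\O;\g^2(H,E))}\big).\]
\end{thrm}
\begin{proof}
The geometric statements are contained in Proposition \ref{prop:geom}, except for superreflexivity. The latter follows from the estimate and Corollary \ref{cor:nec} below.

By density and the closedness of $\delta$, we can assume that $u$ is cylindrical and has only finitely many nonzero components $u^L$. The variable $\delta(\E u)$ is a Gaussian sum, whose $L^p$-norm is comparable to $\|\E u\|_{\g(H,E)}$. So we can also assume that $\E u=0$.

For $L\geq1$ and $j\geq0$ put $\psi_{L,j}=K(t_j^3,\nabla u^L)$. By Lemma \ref{lem:gauss}(2), pointwise
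\begin{equation}\label{eq:psi}
\sum_{L,j}\psi_{L,j}^2\leq C\|Du\|_{\g^2(H,E)}^2.
\end{equation}
Let $\phi_{L,j}\geq0$ be bounded Borel functions, only finitely many of which are nonzero. By \eqref{eq:Kdual} there are functions $g_{L,j}$ such that
\[|g_{L,j}|_{4/3}\leq\phi_{L,j},\qquad\max_J|[b_J,g_{L,j}]|\leq t_{j+1}\phi_{L,j},\qquad[\delta(u^L),g_{L,j}]=\phi_{L,j}K(t_{j+1},\delta(u^L)).\]
Take $\eta=t_j^3$, so that $\eta^9=t_{j+1}$. An optimal decomposition of $\nabla u^L$ for $K(\eta,\cdot)$ then satisfies \eqref{eq:data}. Fix $1<q<\min\{4/3,p'\}$. Proposition \ref{prop:global} gives
\begin{align*}
\E\sum_{L,j}\phi_{L,j}K(t_{j+1},\delta(u^L))&\leq C\,\E\sum_{L,j}\sup_s\psi_{L,j}(s)\,\sup_s\phi_{L,j}^\sharp(s)\\
&\leq C_p\|(\psi_{L,j})\|_{L^p(\ell^2)}\|(\phi_{L,j})\|_{L^{p'}(\ell^2)}.
\end{align*}
In the last step we used H\"older's inequality and the Fefferman--Stein form of Doob's inequality (see \cite[Section 3.2]{HNVW1}) in $L^p(\ell^2)$ and $L^{p'/q}(\ell^{2/q})$. Taking the supremum over $(\phi_{L,j})$ and using \eqref{eq:shift} and \eqref{eq:psi}, we obtain the estimate.
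\end{proof}

\begin{rmrk}
In every $p$-Skorohod space $E$, and in particular in the space of Theorem \ref{thm:main}, $\delta$ maps $\D^{k,p}(\g(H,E))$ continuously into $\D^{k-1,p}(E)$ for all $k\geq1$. This follows by induction from the commutation relation between $D$ and $\delta$ (see \cite[Proposition 4.4]{PV}). That relation holds for cylindrical integrands in any Banach space, and $\g(H,E)$ is again $p$-Skorohod.
\end{rmrk}

\section{Necessary conditions and a characterization of UMD}\label{sec:nec}

In this section $E$ denotes an arbitrary Banach space.

\subsection{A decoupling inequality}
The test functions in the next proof go back to Bourgain \cite{Bo}. The convexity argument in Step 2 is due to Kirchheim and Kristensen \cite{KK}.

\begin{prop}\label{prop:nec}
Let $E$ be a $p$-Skorohod space. Then $E$ is $K$-convex. Moreover, there is a constant $C$ such that for all Paley--Walsh sequences $(d_k)_{k=1}^N$ in $E$, all $n$ and all maps $c:\{1,\dots,N\}\to\{1,\dots,n\}$,
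\begin{equation}\label{eq:block}
\Big\|\sum_kd_k\Big\|_{L^p(\e;E)}\leq C\Big\|\sum_kr_{c(k)}d_k\Big\|_{L^p(\e,r;E)}.
\end{equation}
\end{prop}
\begin{proof}
{\em Step 1:} Write $d_k=\e_kv_k$ and extend $v_k$ to a multi-affine function. Let $\chi$ be smooth and $1$-periodic with mean zero, and let $\Xi$ be its primitive with mean zero. For large $\nu$ put $\chi_k(x)=\chi(\nu^kx_{c(k)})$ and
\[u_a(x)=\sum_{k:\,c(k)=a}\nu^{-k}\,\Xi(\nu^kx_a)\,v_k(\chi_1(x),\dots,\chi_{k-1}(x)).\]
Uniformly in $x$, as $\nu\to\infty$,
\[u_a=O(\nu^{-1}),\qquad\partial_bu_a=\one_{\{a=b\}}\sum_{k:\,c(k)=a}\chi_kv_k(\chi_1,\dots,\chi_{k-1})+O(\nu^{-1}).\]
Computing Fourier coefficients, one sees that the law of $(\nu^kx_{c(k)}\bmod1)_{k\leq N}$ tends to the uniform law on the torus. Apply the estimate for $\delta$ to $u$ and let $\nu\to\infty$. Then let $\chi$ tend boundedly and almost everywhere to a $\pm1$-valued square wave. This gives
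\begin{equation}\label{eq:blockG}
\Big\|\sum_kd_k\Big\|_{L^p(\e;E)}\leq C\Big\|\sum_k\g_{c(k)}\g'_{c(k)}d_k\Big\|_{L^p(\e;L^2(\g,\g';E))}.
\end{equation}

\smallskip
{\em Step 2:} Suppose that $E$ is not $K$-convex. Then \eqref{eq:blockG} holds in all finite dimensional $L^1$-spaces with a common constant $C_0$. For a real Paley--Walsh sequence $(d_k)$, apply it to the $L^1(\{-1,1\}^N)$-valued sequence $\e\mapsto d_k(\e\,\cdot)$. Let $X$ be the $\R^n$-valued variable with coordinates $X_a=\sum_{c(k)=a}d_k$. With Minkowski's inequality we find
\[\E\Phi(X)\geq0,\qquad\text{where }\ \Phi(x)=C_0|x|-\Big|\sum_ax_a\Big|.\]
Let $f(x)=\inf\E\Phi(x+X)$, the infimum being taken over all such $X$. Then $f(0)=0$ and $f\leq\Phi$, and $f$ is Lipschitz and positively homogeneous. It is convex in each coordinate, because two Paley--Walsh sequences can be run on the two outcomes of an additional first sign.

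Let $\xi$ be a unit coordinate vector. The function $s\mapsto f(x+s\xi)-sf(\xi)$ is convex and bounded on $[0,\infty)$, hence nonincreasing. Its limit $\tilde f(x)\leq f(x)$ is again Lipschitz, positively homogeneous and convex in each coordinate. It satisfies $\tilde f(x+s\xi)=\tilde f(x)+sf(\xi)$ for all $s\in\R$. Carrying out this operation for the $n$ coordinates in turn, we arrive at a linear function below $\Phi$. Since $\Phi$ is even, $\Phi\geq0$. Thus $C_0\geq\sqrt n$ for all $n$, which is impossible.

\smallskip
{\em Step 3:} Since $E$ is $K$-convex, Facts \ref{facts}(2) applied twice and the Kahane--Khintchine inequalities turn \eqref{eq:blockG} into \eqref{eq:block}.
\end{proof}

\begin{clry}\label{cor:nec}
Every $p$-Skorohod space is superreflexive and satisfies the \umd$^-$ inequality $\|\sum_kd_k\|_{L^p}\leq C\|\sum_kr_kd_k\|_{L^p}$ for Paley--Walsh sequences.
\end{clry}
\begin{proof}
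Take $c(k)=k$ in \eqref{eq:block}. Since the space has type $>1$, Facts \ref{facts}(3) applies.
\end{proof}

Let $\mathcal L=-\delta D$ be the Ornstein--Uhlenbeck operator. The two halves of Meyer's inequalities of order two turn out to behave differently.

\begin{clry}
For smooth $E$-valued random variables $F$, consider the estimates
\[\text{\rm(a)}\ \ \|\mathcal LF\|_{L^p}\leq C(\|F\|_{L^p}+\|D^2F\|_{L^p}),\qquad\text{\rm(b)}\ \ \|D^2F\|_{L^p}\leq C(\|F\|_{L^p}+\|\mathcal LF\|_{L^p}).\]
In the space of Theorem \ref{thm:main}, {\rm(a)} holds for every $p\in(1,\infty)$ and {\rm(b)} holds for none.
\end{clry}
\begin{proof}
For (a), apply Theorem \ref{thm:main} to $u=DF$. By $K$-convexity, $\|\E DF\|_{\g(H,E)}\leq C\|F\|_{L^p}$.

Estimate (b) implies \umd, as in \cite{GMS}. Indeed, take $n=2$ in Step 1 above, let $\Xi_2$ be a primitive of $\Xi$, and put
\[F=\sum_k\nu^{-2k}\,\Xi_2(\nu^kx_{c(k)})\,v_k(\chi_1,\dots,\chi_{k-1}).\]
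In the limit, (b) gives $\|\sum_{c(k)=1}d_k\|_{L^p}\leq C\|\sum_kd_k\|_{L^p}$ for every $c$.
\end{proof}

\subsection{Quotients}

\begin{thrm}\label{thm:quot}
Let $p\in(1,\infty)$. A Banach space $E$ is \umd\ if and only if every quotient of $\ell^p(E)$ is a $p$-Skorohod space.
\end{thrm}
\begin{proof}
If $E$ is \umd, then so are these quotients, and they are $p$-Skorohod.

Conversely, assume that all these quotients are $p$-Skorohod. Then $E$ is reflexive by Corollary \ref{cor:nec}. A countable $\ell^p$-sum of quotients of $\ell^p(E)$ is again such a quotient. Hence \eqref{eq:block} holds in all of them with one constant $C$.

\smallskip
{\em Step 1: An inequality for multipliers.} Let $X=L^{p'}(S;E^*)$ with $S$ a finite probability space. Let $(f_k)_{k=1}^N$ be a Paley--Walsh sequence in $X$, none of whose terms vanishes identically. Define dual norms on $\R^N$ by
\[\sN(\mu)=\Big\|\sum_k\mu_kf_k\Big\|_{L^{p'}},\qquad\sN^*(a)=\sup\Big\{\sum_ka_k\mu_k:\ \sN(\mu)\leq1\Big\}.\]
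We claim that for all $a$ and $c$,
\begin{equation}\label{eq:mult}
\sN^*(a)\leq C\big\|\sN^*\big((r_{c(k)}a_k)_k\big)\big\|_{L^p(r)}.
\end{equation}

Let $\Gamma$ be the automorphism group of the rooted binary tree of depth $N$, with the uniform probability. It acts on the leaves $\{-1,1\}^N$. Let $\tilde f_k(\e)\in L^{p'}(\Gamma;X)$ be the function $\pi\mapsto f_k(\pi\e)$, and let $Y$ be the span of all these vectors. Then $Y^*$ is a quotient of $\ell^p(E)$. Put $\kappa_k(\e,\e')=\e_k\e_k'$ if $\e$ and $\e'$ agree in the first $k-1$ coordinates, and $\kappa_k(\e,\e')=0$ otherwise. For every $\Psi:\{-1,1\}^N\to X^*$ one has
\begin{equation}\label{eq:group}
\E_\pi\lb\Psi(\pi\e),f_k(\pi\e')\rb=\kappa_k(\e,\e')\,\E\lb\Psi,f_k\rb.
\end{equation}
In the first case this holds because $f_k(\pi\e')=\e_k\e_k'f_k(\pi\e)$ and $\pi\e$ is uniformly distributed. In the second case, compose $\pi$ with the automorphism which flips the $k$-th coordinate below the node $\e'|(k-1)$. This leaves $\pi\e$ unchanged and changes the sign of $f_k(\pi\e')$.

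Given $a$, the Hahn--Banach theorem provides a $\Psi$ with $\E\lb\Psi,f_k\rb=a_k$ for all $k$ and $\|\Psi\|_{L^p}=\sN^*(a)$. By \eqref{eq:group}, the formula
\[\lb d_j(\e),\tilde f_k(\e')\rb=\one_{\{j=k\}}\kappa_k(\e,\e')\]
therefore defines elements $d_j(\e)\in Y^*$, and $\|\sum_ja_jd_j(\e)\|\leq\sN^*(a)$. Testing against $\sum_k\mu_k\tilde f_k(\e)$ shows that equality holds. Since $(a_jd_j)$ is a Paley--Walsh sequence, \eqref{eq:mult} follows from \eqref{eq:block}.

\smallskip
Now let $(g_k)_{k=1}^N$ be a Paley--Walsh sequence in $E^*$. After a small perturbation we can assume that no $g_k$ vanishes identically. Put $G=\|\sum_kg_k\|_{L^{p'}}$ and $\sR(\mu)=\|\sum_kr_k\mu_kg_k\|_{L^{p'}}$, and let $\one=(1,\dots,1)$. We show that $G$ and $\sR(\one)$ are comparable.

\smallskip
{\em Step 2: The upper estimate $\sR(\one)\leq2CG$.} The norm $\sR$ is unconditional. So there are $\alpha_k\geq0$ with $\sum_k\alpha_k=\sR(\one)$ and $\sum_k\alpha_k|\mu_k|\leq\sR(\mu)$ for all $\mu$. Let $S=\{1,\dots,M\}^N$ with the uniform probability and coordinates $i_1,\dots,i_N$. Take signs $\e_{k,i}$ with $k\leq N$ and $i\leq M$, ordered lexicographically. We apply Step 1 to the $L^{p'}(S;E^*)$-valued Paley--Walsh sequence
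\[f_{k,i}=\one_{\{i_k=i\}}\,g_k(\e_{1,i_1},\dots,\e_{k,i_k}).\]
Here $\sN(\mu)^{p'}=\E_S\|\sum_k\mu_{k,i_k}g_k\|_{L^{p'}}^{p'}$, and in particular $\sN(\one)=G$.

Suppose that $\sN(\mu)\leq1$. Let $\bar\mu_k$ be the mean of $(\mu_{k,i})_i$ and let $s_k$ be its mean absolute deviation. Jensen's inequality gives $\|\sum_k\bar\mu_kg_k\|_{L^{p'}}\leq1$, so $|\bar\mu_k|\leq2/\|g_k\|_{L^{p'}}$. Let $(i_k')$ be an independent copy of $(i_k)$. The variables $\mu_{k,i_k}-\mu_{k,i_k'}$ are independent and symmetric, with absolute mean at least $s_k$. By Jensen's inequality and the contraction principle, $\sR((s_k)_k)\leq2$.

Put $a_{k,i}=\alpha_k/M$. For signs $r_{k,i}$ with means $\bar r_k=\frac1M\sum_ir_{k,i}$ we get
\[\sum_{k,i}r_{k,i}a_{k,i}\mu_{k,i}\leq\sum_k\alpha_ks_k+\sum_k\alpha_k|\bar r_k||\bar\mu_k|\leq2+2\sum_k\frac{\alpha_k|\bar r_k|}{\|g_k\|_{L^{p'}}}.\]
The last sum tends to zero in $L^p(r)$ as $M\to\infty$. On the other hand, $\sN^*(a)\geq\sR(\one)/G$. Now \eqref{eq:mult} with an injective map $c$ gives $\sR(\one)\leq2CG$.

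\smallskip
{\em Step 3: The lower estimate.} Fix $n\geq2$, depending only on $C$ and $p$, such that $\bar r=\frac1n\sum_{j\leq n}r_j$ satisfies $C\|\bar r\|_{L^p}\leq1/2$. For a map $c$ with values in $S=\{1,\dots,n\}$ put $\theta_{jk}=\one_{\{c(k)=j\}}-1/n$. We apply Step 1 to $f_k=(\theta_{jk}g_k)_{j\in S}$, for which
\[\sN(\mu)^{p'}=\frac1n\sum_j\Big\|\sum_k\theta_{jk}\mu_kg_k\Big\|_{L^{p'}}^{p'}.\]
If $c$ is uniformly distributed, then for each $j$ the variables $\theta_{jk}$ are independent, centered and bounded by $1$. By symmetrization and the contraction principle, we can therefore choose $c$ such that $\sN(\one)\leq2\sR(\one)$.

Choose an $E$-valued $\Psi$ with $\|\Psi\|_{L^p}=1$ such that the numbers $a_k=\E\lb\Psi,g_k\rb$ have sum $G$. Since $r_{c(k)}=\bar r+\sum_jr_j\theta_{jk}$, we have
\[\sN^*\big((r_{c(k)}a_k)_k\big)\leq|\bar r|\,\sN^*(a)+n.\]
Hence \eqref{eq:mult} gives $\sN^*(a)\leq2Cn$, and $G\leq\sN^*(a)\sN(\one)\leq4Cn\,\sR(\one)$.

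\smallskip
The number $\sR(\one)$ does not change when the $g_k$ are multiplied by signs. By Steps 2 and 3 and Facts \ref{facts}(1), $E^*$ is \umd, and hence so is $E$.
\end{proof}

\begin{rmrk}\
\begin{enumerate}
\item Let $E$ be the space of Theorem \ref{thm:main}. Then $\ell^p(E)$ is $p$-Skorohod, but one of its quotients is not. Thus the $p$-Skorohod property does not pass to quotients.
\item By \cite[Theorem 2.1]{Ne} there is a non-\umd\ space $X$ whose dual is \umd$^+$. Every quotient of $\ell^p(X)$ has a \umd$^+$ dual, and is therefore superreflexive and \umd$^-$ (see \cite{Ga2,Ne}). By Theorem \ref{thm:quot}, one of these quotients is not $p$-Skorohod. So the $p$-Skorohod spaces lie strictly between the \umd\ spaces and the spaces described in Corollary \ref{cor:nec}.
\item We do not know whether \eqref{eq:block} and $K$-convexity together imply the $p$-Skorohod property, or whether there is a $p$-Skorohod Banach function space which is not \umd.
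\end{enumerate}
\end{rmrk}

\end{document}
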